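\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\def\R{\mathbb R}
\def\p{\partial}
\def\w{\omega}
\def\n{\nabla}
\def\e{{\bf e}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title{One helicity controls regularity for the Navier--Stokes equations
\footnote{\emph{Key words and phrases.} Navier--Stokes equations, helicity, self-duality, Serrin condition, one-component regularity. \newline
\indent\emph{2020 Mathematics Subject Classification.} Primary 35Q30; Secondary 35B65, 76D03.}}
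\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An incompressible velocity field on $\R^3$ is the sum of two fields $u^+$ and $u^-$, lying in the positive and negative spectral subspaces of curl. We prove that the classical scale invariant regularity conditions for the Navier--Stokes equations need only be imposed on one of the two. This holds for the Ladyzhenskaya--Prodi--Serrin condition in the whole range $3<p\le\infty$, and for the corresponding conditions on the vorticity up to and including that of Beale, Kato and Majda. We also show that a scale invariant condition on the single scalar $\w_3^+=(\curl u^+)_3$ suffices. For example, it is enough that $(-\Delta)^{1/4}\w_3^+$ be square integrable in space and time. This removes a full derivative from the one-component criterion of Neustupa and Penel.

The spectral projections of curl are not local, but the Serrin criterion has a local form, valid in the interior of any domain. No first singularity can form where the velocity differs, by a field in a Serrin class, from the boundary value of a self-dual potential in four dimensions.
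\end{abstract}

\tableofcontents

\section{Introduction}\label{secint}

Many works have asked how small a part of a solution to the Navier--Stokes equations
\begin{equation}
\p_tu-\nu\Delta u+(u\cdot\n)u+\n\pi=0,\qquad \dv u=0, \label{ns}
\end{equation}
must be controlled in order to exclude a singularity. For the whole velocity field the classical answer is the Ladyzhenskaya--Prodi--Serrin condition
\begin{equation}
u\in L^q(0,T;L^p(\R^3)),\qquad 2/q+3/p=1,\quad 3<p\le\infty. \label{lps}
\end{equation}
For the vorticity $\w=\curl u$ it is
\begin{equation}
\w\in L^q(0,T;L^p(\R^3)),\qquad 2/q+3/p=2,\quad 3/2<p\le\infty, \label{bkm}
\end{equation}
\cite{BKM,BdV}. Both conditions are invariant under the scaling of \eqref{ns}. See \cite{RRS} for an account of this theory.

An incompressible field has two degrees of freedom at each frequency. They are separated, in a way that respects translations and rotations, by the decomposition
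\[
u=u^++u^-,\qquad \curl u^\pm=\pm(-\Delta)^{1/2}u^\pm,
\]
into parts of positive and negative helicity. Neustupa and Penel \cite{NP} found that control of $\w^+=\curl u^+$ alone can give regularity. They proved that either of the conditions
\begin{equation}
(-\Delta)^{1/4}\w^+\in L^2(\R^3\times(0,T)),\qquad
(-\Delta)^{3/4}\w_3^+\in L^2(\R^3\times(0,T)) \label{np}
\end{equation}
is sufficient. The first is scale invariant, but asks for $3/2$ derivatives of $u^+$ where \eqref{lps} asks for none. The second involves only one scalar function, but exceeds the scale invariant level by a whole derivative. Two questions result. Do \eqref{lps} and \eqref{bkm} remain sufficient when they are imposed on one helicity? And does one scalar component of one helicity suffice at the scale invariant level? We will answer both affirmatively.

Specifically, let $u$ be a Leray solution of \eqref{ns}. We will show that $u$ is smooth on $\R^3\times(0,T]$ under any one of the following hypotheses.

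\smallskip
a. $u^+$ satisfies \eqref{lps}.

b. $\w^+$ satisfies \eqref{bkm}. The case $\w^+\in L^1(0,T;L^\infty)$ is included.

c. $\w_3^+\in L^q(0,T;L^p)$, where $2/q+3/p=2$ and $3/2<p<2$.

d. $(-\Delta)^{1/4}\w_3^+\in L^2(\R^3\times(0,T))$.

\smallskip\noindent
Each of the conditions \eqref{np} implies d. No assumption is made on $u^-$. These statements are special cases of Theorems \ref{thmone} and \ref{thmscalar}.

The norm of $u$ in $\dot H^{1/2}$ is changed by the nonlinearity only through the integral $\int u\cdot(\w^-\times\w^+)\,dx$. This is well known, and it is the reason why one helicity can matter at all. But H\"older's inequality, applied to this integral, costs a derivative of $u^+$. To avoid that cost we extend the fields harmonically to the half space $\R^3\times[0,\infty)$. There the two helicities become anti-self-dual and self-dual, and $\w^-\times\w^+$ becomes the normal component of a conserved stress tensor. This conservation law, together with a second one for two fields of equal helicity, moves a derivative onto the factor of lowest frequency. The result is a bound which is linear in the chosen norm of $u^+$ and quadratic in $u$, so that Gronwall's inequality applies however large $u^-$ may be. The identities are derived in Section \ref{sechel} and the bound in Section \ref{secflux}.

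Self-duality is a differential equation and so makes sense over a ball. In Section \ref{secloc} we use it to state and prove an interior form of a. which refers to no spectral projection and no boundary condition.

We do not settle the corresponding problems for the ordinary components $u_3$ or $\w_3$, and we reach the endpoint $p=3$ of \eqref{lps} only under a smallness or continuity assumption. What remains open is listed in Section \ref{secoq}.

\section{Helicity, self-duality and the critical norm}\label{sechel}

\subsection{Review of the helical decomposition}

The material of this subsection is standard. See \cite{CM,Wal,LV}.

\begin{notation}{\rm (Projections) All vector fields are real. We write $\Lambda=(-\Delta)^{1/2}$, $x=(x_h,x_3)$ and $\xi=(\xi_h,\xi_3)$, and we denote the norm of $L^p(\R^3)$ by $\|\cdot\|_p$. Let $\mathbb P$ be the orthogonal projection onto divergence free fields and let
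\[
P^\pm=\tfrac12(\mathbb P\pm\Lambda^{-1}\curl).
\]
The symbol $P^\pm(\xi)$ is the orthogonal projection of $\mathbb C^3$ onto the eigenline of $i\xi\times$ with eigenvalue $\pm|\xi|$. It is homogeneous of degree zero and smooth for $\xi\ne0$. For divergence free $u$ put $u^\pm=P^\pm u$ and $\w^\pm=\curl u^\pm$. Then
\begin{equation}
u=u^++u^-,\qquad \w^\pm=\pm\Lambda u^\pm,\qquad \Lambda u=\w^+-\w^-. \label{h1}
\end{equation}
A field has {\it positive helicity} if $u=u^+$ and {\it negative helicity} if $u=u^-$. A reflection of $\R^3$ exchanges the two, so every result below holds with the signs exchanged.
}\end{notation}

\begin{notation}{\rm (Critical norm and flux) Let
\[
X=\|\Lambda^{1/2}u\|_2^2,\qquad D=\|\Lambda^{3/2}u\|_2^2,
\]
and define
\begin{equation}
\tau(v,w,z)=\int_{\R^3}v\cdot(\curl w\times\curl z)\,dx,\qquad
\mathcal T(u)=\tau(u,u^-,u^+). \label{h2}
\end{equation}
We call $\mathcal T(u)$ the {\it flux}.
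}\end{notation}

We allow a force in the next lemma because one will appear in Section \ref{secloc}.

\begin{lemma}\label{lembal}
Suppose that $u$ solves \eqref{ns}, with a force $F$ on the right of the first equation, on a bounded interval $[t_0,t_1)$. Assume, for every $k$, that $u$ is locally absolutely continuous on $[t_0,t_1)$ with values in $H^k(\R^3)$ and that $F\in L^1(t_0,t_1;H^k)$. Then
\begin{equation}
\tfrac12X'+\nu D=2\,\mathcal T(u)+(F,\Lambda u)_{L^2}. \label{h3}
\end{equation}
If $X$ is bounded and $D$ is integrable on $[t_0,t_1)$, then $\|u(t)\|_{H^2}$ is bounded there.
\end{lemma}

\begin{proof}
Up to a gradient, $-(u\cdot\n)u$ equals $u\times\w$. By \eqref{h1},
\[
(u\times\w)\cdot\Lambda u=u\cdot\big((\w^++\w^-)\times(\w^+-\w^-)\big)=2\,u\cdot(\w^-\times\w^+).
\]
This gives \eqref{h3}. For the second assertion note that $\|\n u\|_2^4\le XD$ is integrable. Since $\dv u=0$,
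\[
\Big|\int\Delta(u\cdot\n u)\cdot\Delta u\Big|\le C\|\n u\|_2\|\n^2u\|_4^2
\le C\|\n u\|_2\|\Delta u\|_2^{1/2}\|\n\Delta u\|_2^{3/2}.
\]
Hence
\[
\frac d{dt}\|\Delta u\|_2^2\le C\nu^{-3}\|\n u\|_2^4\|\Delta u\|_2^2+2\|\Delta F\|_2\|\Delta u\|_2 .
\]
Gronwall's inequality bounds $\|\Delta u\|_2$, and the energy identity bounds $\|u\|_2$.
\end{proof}

\begin{remark}{\rm (Earlier work) Identity \eqref{h3}, in one form or another, underlies the earlier work on one helicity. Biferale and Titi \cite{BT} proved global regularity for the model in which the equation is projected onto one helicity. For the true equation, Lei, Lin and Zhou \cite{LLZ} read the balance of helicity as the statement that the critical energies of $u^+$ and $u^-$ differ by a constant. Lerner and Vigneron \cite{LV} showed that at a blow-up time both parts become infinite in $L^\infty\dot H^{1/2}\cap L^2\dot H^{3/2}$, and at equal rates. The criteria \eqref{np} are from \cite{NP}. Further criteria in terms of spectral projections of $\w$ and $u$ are given in \cite{NPY}. We have not been able to compare the hypotheses of that paper with ours in detail, and some cases of Corollary \ref{corserrin} may occur there.
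}\end{remark}

\subsection{Two conservation laws in the half space}

\begin{notation}{\rm (Poisson extension) For a divergence free field $v$ let $\tilde v(s)=e^{-s\Lambda}v$, $s\ge0$. This is the harmonic extension of $v$ to $\R^3\times[0,\infty)$. By \eqref{h1},
\begin{align}
\p_s\tilde v&=\phantom{-}\curl\tilde v\quad\text{if $v$ has negative helicity},\label{sd}\\
\p_s\tilde v&=-\curl\tilde v\quad\text{if $v$ has positive helicity}.\label{asd}
\end{align}
If $\tilde v$ is regarded as a 1-form in four dimensions with no $ds$ component, then \eqref{sd} says that its exterior derivative is self-dual and \eqref{asd} that it is anti-self-dual. The equivalence of the sign of helicity with (anti-)self-duality of the Poisson extension was established by Gross \cite{Gr}. We need only the implications just displayed.
}\end{notation}

\begin{lemma}\label{lemid}
Let $v,w,z$ be divergence free fields in $L^2$ whose Fourier transforms have compact support in $\R^3\setminus\{0\}$.

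a$)$ If $w$ has negative helicity and $z$ has positive helicity, then
\begin{equation}
\tau(v,w,z)=\sum_{m,n}\int_0^\infty\!\!\int_{\R^3}(\p_mv_n+\p_nv_m)\,(\curl\tilde w)_m\,(\curl\tilde z)_n\,dx\,ds. \label{id1}
\end{equation}

b$)$ If $v$ and $w$ both have negative helicity, then
\begin{equation}
\tau(v,w,z)+\tau(w,v,z)=-\sum_n\int_0^\infty\!\!\int_{\R^3}\p_n\curl z\cdot
\big(\tilde v\times\p_n\tilde w+\tilde w\times\p_n\tilde v\big)\,dx\,ds. \label{id2}
\end{equation}
\end{lemma}

\begin{proof}
The extensions decay exponentially in $s$ in every $H^k$. This justifies the integrations by parts below.

For a) put $b=\curl\tilde w$ and $c=\curl\tilde z$. Then $\p_sb=\curl b$ and $\p_sc=-\curl c$. Polarizing the identity $(\curl b)\times b=(b\cdot\n)b-\frac12\n|b|^2$, we get
\[
\p_s(b\times c)=(\curl b)\times c+(\curl c)\times b=(b\cdot\n)c+(c\cdot\n)b-\n(b\cdot c).
\]
Take the inner product with $-v(x)$ and integrate over the half space. The left side gives $\tau(v,w,z)$. Since $v$, $b$ and $c$ are divergence free, the right side gives the right side of \eqref{id1}.

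For b) use the harmonicity of $\tilde v$ and $\tilde w$ to write
\[
\p_s\big(\tilde v\times\p_s\tilde w+\tilde w\times\p_s\tilde v\big)
=-\sum_n\p_n\big(\tilde v\times\p_n\tilde w+\tilde w\times\p_n\tilde v\big).
\]
The products of two first derivatives cancel on each side by antisymmetry. Integrate in $s$ and use \eqref{sd} at $s=0$. The result is
\[
v\times\curl w+w\times\curl v=\sum_n\p_n\int_0^\infty\big(\tilde v\times\p_n\tilde w+\tilde w\times\p_n\tilde v\big)\,ds.
\]
The inner product with $\curl z$ now gives \eqref{id2}.
\end{proof}

\begin{remark}{\rm For plane waves both cancellations can be seen in Waleffe's coefficients for the interaction of three helical modes \cite{Wal}. The advantage of \eqref{id1} and \eqref{id2} is that H\"older's inequality applies to them directly, in any translation invariant norm.
}\end{remark}

\section{The estimate of the flux}\label{secflux}

\begin{notation}\label{notsp}{\rm (Spaces) Let $\sum_{j\in\mathbb Z}\Delta_j$ be a homogeneous Littlewood--Paley decomposition, the symbol of $\Delta_j$ being radial and supported in $2^{j-1}\le|\xi|\le2^{j+1}$. To a triple $\e=(p_h,p_v,q)$ with $2\le p_h,p_v\le\infty$ and $1\le q\le\infty$ we attach the space and the numbers
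\[
E=L^{p_v}(\R_{x_3};L^{p_h}(\R^2_{x_h})),\qquad
\delta=\frac2{p_h}+\frac1{p_v},\qquad \sigma=\delta+\frac2q-1 .
\]
We call $\e$ {\it admissible} if $\sigma>-1/2$, and we define
\[
[f]_\e=\sup_j2^{j\sigma}\|\Delta_jf\|_E .
\]
The exponent $\sigma$ is chosen so that the $L^q$ norm of $[f(t)]_\e$ in time is unchanged when $f(x,t)$ is replaced by $2f(2x,4t)$.

Let $E^\#$ be the mixed norm space whose exponents have reciprocals $1/2-1/p_h$ and $1/2-1/p_v$. H\"older's inequality gives
\begin{equation}
\int|f||g||h|\,dx\le\|f\|_E\|g\|_2\|h\|_{E^\#}. \label{hol}
\end{equation}
If $\hat f$ is supported in $|\xi|\le2^{j+1}$, then Young's inequality gives the Bernstein inequalities
\begin{equation}
\|f\|_{E^\#}\le C2^{j\delta}\|f\|_2,\qquad \|f\|_\infty\le C2^{j\delta}\|f\|_E, \label{ber}
\end{equation}
and a derivative costs at most a factor $C2^j$ in any of these norms. The operators $e^{-s\Lambda}$ are contractions on $E$, because their kernels are probability densities.
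}\end{notation}

\begin{example}\label{exsp}{\rm
If $2/q+3/p=1$ and $3\le p\le\infty$, then $\e=(p,p,q)$ has $\sigma=0$, and $[f]_\e\le C\|f\|_p$. We write $\e_0=(3,3,\infty)$.

If $2/q+3/p=2$ and $3/2<p\le\infty$, take $\e=(r,r,q)$ with $r=\max(p,2)$. Then $\sigma=1+3/r-3/p>1/2$, and Bernstein's inequality gives $[f]_\e\le C\|\curl f\|_p$ for divergence free $f$.

In both cases, when $p=\infty$ the $L^\infty$ norm may be replaced by the $BMO$ norm.
}\end{example}

\begin{theorem}\label{thmflux}{\rm (Flux estimate)}
Let $u\in H^2(\R^3)$ be divergence free. Suppose that $u^+=f_1+f_2$, and that $\e_1$ and $\e_2$ are admissible triples with last entries $q_1$ and $q_2$. Then
\begin{equation}
|\mathcal T(u)|\le\sum_{n=1}^2C(\e_n)\,[f_n]_{\e_n}\,X^{1/q_n}D^{1-1/q_n}. \label{flux}
\end{equation}
The fields $f_1$ and $f_2$ need not be divergence free.
\end{theorem}

We first dispose of the two sums that will occur in the proof.

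\begin{lemma}\label{lemsum}
Let $\e$ be admissible, let $c_j=\|\Delta_ju\|_2$, and put
\[
S_1=\sum_{l\le m}2^{l(1+\delta)}2^{m(1-\sigma)}c_lc_m,\qquad
S_2=\sum_{|i-j|\le2}\ \sum_{k\le j}2^{k(2+\delta-\sigma)}c_ic_j .
\]
Then $S_1+S_2\le CX^{1/q}D^{1-1/q}$.
\end{lemma}

\begin{proof}
If $\alpha,\beta\in[1/2,3/2]$ and $\alpha+\beta=3-2/q$, then interpolation gives
\begin{equation}
\|\Lambda^\alpha u\|_2\|\Lambda^\beta u\|_2\le X^{1/q}D^{1-1/q}. \label{int}
\end{equation}
For $S_1$ choose $\beta=\min(3/2,\,5/2-2/q)$ and $\alpha=\max(3/2-2/q,\,1/2)$. Both lie in $[1/2,3/2]$ because $q\ge1$. Let
\[
\eta=\beta-1+\sigma=\min(1/2+\sigma,\ 1/2+\delta).
\]
This is positive because $\e$ is admissible, and it also equals $1+\delta-\alpha$. Therefore
\[
S_1=\sum_{l\le m}2^{-(m-l)\eta}\,(2^{l\alpha}c_l)(2^{m\beta}c_m)\le C\|\Lambda^\alpha u\|_2\|\Lambda^\beta u\|_2 .
\]
In $S_2$ the exponent $2+\delta-\sigma=3-2/q$ is positive, so the sum over $k$ is at most $C2^{j(3-2/q)}$. Now use \eqref{int} with $\alpha=\beta=3/2-1/q$.
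\end{proof}

\begin{proof}[Proof of Theorem \ref{thmflux}]
Suppose first that $f_2=0$. Write $\e=\e_1$ and $A=[u^+]_\e$, and within this proof let $u_j=\Delta_ju$ and $u_j^\pm=\Delta_ju^\pm$. Then
\[
\|u_j^\pm\|_2\le c_j,\qquad \|u_j^+\|_E\le A2^{-j\sigma}.
\]
We have
\[
\mathcal T(u)=\sum_{i,j,k}\tau(u_i,u_j^-,u_k^+).
\]
The series converges absolutely, since its terms are bounded by $\|u_i\|_\infty\|\n u_j\|_2\|\n u_k\|_2$ and $u\in H^2$. A term vanishes unless the two largest of $i,j,k$ differ by at most $2$. Put $m=\max(i,j)$ and $l=\min(i,j)$. A nonzero term then falls under one of two cases: either $|k-m|\le2$, or else $k\le m-3$ and $|i-j|\le2$.

\smallskip
{\it Case 1: $|k-m|\le2$.} If $j\le i$, apply \eqref{hol} and \eqref{ber} to the definition \eqref{h2}:
\[
|\tau(u_i,u_j^-,u_k^+)|\le\|u_i\|_2\|\curl u_j^-\|_{E^\#}\|\curl u_k^+\|_E
\le CA\,2^{l(1+\delta)}2^{m(1-\sigma)}c_lc_m .
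\]
If $i<j$, apply them to \eqref{id1} instead. By Plancherel's theorem
\[
\int_0^\infty\|e^{-s\Lambda}\curl u_j^-\|_2\,ds\le\int_0^\infty e^{-s2^{j-1}}2^{j+1}c_j\,ds=4c_j ,
\]
and so
\[
|\tau(u_i,u_j^-,u_k^+)|\le C\|\n u_i\|_{E^\#}\,c_j\,\|\curl u_k^+\|_E
\le CA\,2^{l(1+\delta)}2^{m(1-\sigma)}c_lc_m .
\]
The terms of Case 1 therefore contribute at most $CAS_1$.

\smallskip
{\it Case 2: $k\le m-3$ and $|i-j|\le2$.} Here $k<\min(i,j)$. Split $u_i=u_i^++u_i^-$. In the first part we measure the high frequency factor $u_i^+$ in $E$:
\[
|\tau(u_i^+,u_j^-,u_k^+)|\le\|u_i^+\|_E\|\curl u_j^-\|_2\|\curl u_k^+\|_{E^\#}
\le CA\,2^{k(1+\delta)}2^{j(1-\sigma)}c_kc_j .
\]
These terms again contribute at most $CAS_1$. For the second part observe that the conditions defining Case 2 are symmetric in $i$ and $j$. We may therefore replace $\tau(u_i^-,u_j^-,u_k^+)$ by its symmetrization in $i$ and $j$, to which \eqref{id2} applies:
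\begin{align*}
|\tau(u_i^-,u_j^-,u_k^+)&+\tau(u_j^-,u_i^-,u_k^+)|\\
&\le C\|\n\curl u_k^+\|_\infty\,c_ic_j\int_0^\infty(2^i+2^j)e^{-s(2^{i-1}+2^{j-1})}ds\\
&\le CA\,2^{k(2+\delta-\sigma)}c_ic_j .
\end{align*}
These terms contribute at most $CAS_2$. Lemma \ref{lemsum} now gives \eqref{flux}.

\smallskip
Finally let $f_2$ be arbitrary. In each of the four estimates above exactly one factor, a dyadic piece of $u^+$, was bounded in terms of $A$. Its helicity and its vanishing divergence were used only in Lemma \ref{lemid}. After that lemma has been applied, write this piece as the sum of the corresponding pieces of $f_1$ and $f_2$, and estimate the two resulting integrals with $\e_1$ and $\e_2$ respectively.
\end{proof}

\section{Regularity from one helicity}\label{secreg}

\subsection{Conditions of Serrin and Beale--Kato--Majda type}

\begin{notation}\label{notleray}{\rm (Leray solutions) A {\it Leray solution} is a weak solution of \eqref{ns} on $\R^3\times(0,\infty)$ which lies in $L^\infty L^2\cap L^2\dot H^1$ and satisfies the energy inequality starting from $t=0$ and from almost every later time. We use the following classical facts \cite{RRS}. For almost every $t_0>0$ there is a maximal $T_*\in(t_0,\infty]$ such that $u$ is a smooth function from $(t_0,T_*)$ into $H^k$ for every $k$. If $T_*<\infty$, then $\|\n u(t)\|_2\to\infty$ as $t\uparrow T_*$.

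In view of Lemma \ref{lembal}, to prove that $u$ is smooth on $\R^3\times(0,T]$ it is therefore enough to show the following: whenever $T_*\le T$, the function $X$ is bounded and $D$ is integrable as $t\uparrow T_*$.
}\end{notation}

\begin{theorem}\label{thmone}
There is an absolute constant $\epsilon_0>0$ with the following property. Let $u$ be a Leray solution, let $0<T<\infty$, and let $\e=(p_h,p_v,q)$ be admissible with $1\le q<\infty$. Suppose that $u^+=f+g$ on $(0,T)$, where
\[
\int_0^T[f(t)]_\e^q\,dt<\infty\qquad\text{and}\qquad [g(t)]_{\e_0}\le\epsilon_0\nu\ \text{ for almost every }t .
\]
Then $u$ is smooth on $\R^3\times(0,T]$, and for $0<t_1<t_2\le T$
\begin{equation}
X(t_2)+\nu\int_{t_1}^{t_2}D\,dt\le X(t_1)\exp\Big(C\nu^{1-q}\int_{t_1}^{t_2}[f]_\e^q\,dt\Big). \label{gr}
\end{equation}
The constant $C$ depends only on $\e$.
\end{theorem}

\begin{proof}
Take $\epsilon_0=1/(8C(\e_0))$, where $C(\e_0)$ is the constant in \eqref{flux}. On an interval of smoothness, \eqref{h3} and \eqref{flux} give
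\[
\tfrac12X'+\nu D\le2C(\e)[f]_\e X^{1/q}D^{1-1/q}+\tfrac\nu4D .
\]
By Young's inequality (which is not needed if $q=1$),
\begin{equation}
X'+\nu D\le C\nu^{1-q}[f]_\e^q\,X. \label{ode}
\end{equation}
Gronwall's inequality gives \eqref{gr} on that interval. By Notation \ref{notleray} the interval cannot end at or before $T$.
\end{proof}

\begin{corollary}\label{corserrin}
A Leray solution is smooth on $\R^3\times(0,T]$ if any one of the following holds.

1.$)$ $u^+\in L^q(0,T;L^p)$, where $2/q+3/p=1$ and $3<p\le\infty$.

2.$)$ $\w^+\in L^q(0,T;L^p)$, where $2/q+3/p=2$ and $3/2<p\le\infty$.

3.$)$ $u^+\in L^2(0,T;BMO)$, or $\w^+\in L^1(0,T;BMO)$.

4.$)$ $u^+\in C([0,T];L^3)$, or $\|u^+\|_{L^\infty(0,T;L^3)}\le c\nu$, where $c>0$ is a small absolute constant.
\end{corollary}

\begin{proof}
Use Example \ref{exsp}. In the first half of 4.) the range of $u^+$ is compact in $L^3$. Cutting $u^+$ off at a large height therefore writes it as a bounded field plus a field which is uniformly small in $L^3$.
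\end{proof}

When $q=1$ the exponent in \eqref{gr} does not involve the viscosity. This gives the following bound on the dissipation of energy.

\begin{corollary}{\rm (Vanishing viscosity)}
If $u$ is a Leray solution with $u(0)\in H^1$, then
\[
\nu\int_0^T\|\n u\|_2^2\,dt\le\sqrt{\nu T}\,\|\Lambda^{1/2}u(0)\|_2^2\,\exp\Big(C\int_0^T\|\w^+\|_{BMO}\,dt\Big),
\]
where $C$ is an absolute constant.
\end{corollary}

\begin{proof}
We may assume that the right side is finite. Since $u$ is continuous into $H^1$ at $t=0$, \eqref{gr} holds with $t_1=0$. Now use $\|\n u\|_2^2\le(XD)^{1/2}$ and the Schwarz inequality in time.
\end{proof}

\subsection{One scalar component}

By \eqref{h1} the scalar considered here is
\[
\w_3^+=\Lambda u_3^+=\tfrac12(\w_3+\Lambda u_3).
\]

\begin{theorem}\label{thmscalar}
Let $u$ be a Leray solution and let $0<T<\infty$. Assume that either
\[
1\le p<2\ \text{ and }\ 1\le q<\infty,\qquad\text{or}\qquad p=2\ \text{ and }\ 1\le q\le2 .
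\]
Put $\gamma=3/p+2/q-2$. If
\begin{equation}
\Lambda^\gamma\w_3^+\in L^q(0,T;L^p(\R^3)), \label{sc}
\end{equation}
then $u$ is smooth on $\R^3\times(0,T]$.
\end{theorem}

Condition \eqref{sc} is scale invariant. Hypothesis c. of the introduction is the case $\gamma=0$, and hypothesis d. is the case $p=q=2$.

\medskip
\begin{proof}
Let $h=\Lambda^\gamma\w_3^+$. The projection $P^+(\xi)$ has rank one, and its third diagonal entry is $|\xi_h|^2/(2|\xi|^2)$. Every vector $y$ in its range therefore satisfies $|y_3|^2=|\xi_h|^2|y|^2/(2|\xi|^2)$. Consequently
\begin{equation}
|\widehat{u^+}(\xi)|=\sqrt2\,|\xi_h|^{-1}|\xi|^{-\gamma}|\hat h(\xi)|. \label{s1}
\end{equation}
We will use the triple $\e=(\infty,2,q)$. It has $\sigma=2/q-1/2$, and is admissible because $q<\infty$. For the corresponding space $E$, Fourier inversion in $x_h$, Minkowski's inequality and Plancherel's theorem in $x_3$ give
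\begin{equation}
\|\phi\|_E\le C\int_{\R^2}\|\hat\phi(\xi_h,\cdot)\|_{L^2(\R)}\,d\xi_h . \label{s2}
\end{equation}

Suppose that $p<2$, and let $p'$ be the conjugate exponent. Apply \eqref{s2} to $\Delta_ju^+$ and insert \eqref{s1}. H\"older's inequality, first in $\xi_3$ and then in $\xi_h$, and the Hausdorff--Young inequality give
\begin{align*}
\|\Delta_ju^+\|_E&\le C2^{-j\gamma}\,2^{j(1/p-1/2)}
\Big(\int_{|\xi_h|\le2^{j+1}}|\xi_h|^{-p}d\xi_h\Big)^{1/p}\|\hat h\|_{p'}\\
&\le C2^{j(3/p-3/2-\gamma)}\|h\|_p=C2^{-j\sigma}\|h\|_p .
\end{align*}
Thus $[u^+]_\e\le C\|h\|_p$, and Theorem \ref{thmone} applies with $g=0$.

If $p=2$, the integral over $\xi_h$ diverges logarithmically, and we remove a thin cone around the $\xi_3$ axis. Work at a fixed time in an interval of smoothness. For $0<\theta\le1$ write $u^+=f+g$, where $\hat g$ is the restriction of $\widehat{u^+}$ to $|\xi_h|<\theta|\xi|$. On the support of $\widehat{\Delta_jf}$ we have $\theta2^{j-1}\le|\xi_h|\le2^{j+1}$, so the preceding computation gives
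\[
[f]_\e\le C\big(\log(4/\theta)\big)^{1/2}\|h\|_2 .
\]
The support of $\widehat{\Delta_jg}$ has measure at most $C\theta^22^{3j}$. Hence
\[
\|\Delta_jg\|_3\le C(\theta^22^{3j})^{1/6}\|\Delta_ju\|_2,
\qquad\text{and so}\qquad [g]_{\e_0}\le C_1\theta^{1/3}X^{1/2}.
\]
Choose $\theta$ by $\theta^{-1/3}=1+C_1X^{1/2}/(\epsilon_0\nu)$. Then $[g]_{\e_0}\le\epsilon_0\nu$. Inequality \eqref{ode} was derived at each time separately, so $\theta$ may depend on the time. We obtain
\[
X'+\nu D\le C_\nu\|h\|_2^q\,X\,\big(\log(e+X)\big)^{q/2}.
\]
Since $q\le2$, the derivative of $\log\log(e+X)$ is at most $C_\nu\|h\|_2^q$, which is integrable. So $X$ is bounded, and then the same inequality shows that $D$ is integrable. Notation \ref{notleray} completes the proof.
\end{proof}

\begin{remark}{\rm (Comparison with ordinary components) For two components of $\w$, scale invariant criteria go back to Chae and Choe \cite{CC}. We know of no such criterion for $\w_3$ alone. For $u_3$ there are scale invariant criteria in the spaces $L^q\dot H^{1/2+2/q}$, \cite{CZ,HLLZ,GXZ}, which are the spaces that the case $p=2$ of \eqref{sc} assigns to $u_3^+$. Logarithmic frequency splittings like the one above are familiar in that subject; see for instance \cite{CGZ}. The Serrin condition on $u_3$ is known to suffice when $2/q+3/p<1$, \cite{CW}, and on the critical line when $L^q$ is replaced by the smaller Lorentz space $L^{q,1}$, \cite{WWZ}. No such loss occurs in Corollary \ref{corserrin}.
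}\end{remark}

\section{The local criterion}\label{secloc}

In this section $\nu=1$ and $B$ is an open ball in $\R^3$. The projections $P^\pm$ do not act on fields defined only in $B$. Equation \eqref{sd} does make sense over $B$, and we take its weak form as the local substitute for negative helicity.

\begin{definition}\label{defsd}{\rm (Self-dual extension) Let $w\in L^2(B)$. A vector field $a\in L^1(B\times(0,1);\R^3)$ is a {\it self-dual extension} of $w$ if
\begin{equation}
\int_0^1\!\!\int_Ba\cdot(\p_s\Phi+\curl\Phi)\,dx\,ds+\int_Bw\cdot\Phi(\cdot,0)\,dx=0 \label{l1}
\end{equation}
for every $\Phi\in C_c^\infty(B\times[0,1);\R^3)$.
}\end{definition}

\begin{notation}\label{notsuit}{\rm (Suitable solutions) A {\it suitable weak solution} in $B\times(-1,0)$ is a distributional solution $(u,\pi)$ of \eqref{ns} with $u\in L^\infty L^2\cap L^2H^1$ and $\pi\in L^{3/2}$ which satisfies the local energy inequality. A point $x\in B$ is {\it regular} if $u$ is bounded in $B(x,r)\times(-r^2,0)$ for some $r>0$. We will use three known facts.

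\smallskip
{\it i}) The points which are not regular form a relatively closed set of one dimensional Hausdorff measure zero \cite{CKN,LS}.

{\it ii}) If $u$ is bounded in a cylinder, then all its spatial derivatives are bounded in every smaller cylinder with the same final time \cite{Ser,RRS}. The equation $-\Delta\pi=\sum\p_m\p_n(u_mu_n)$ and \eqref{ns} then show that $\pi$ and $\p_tu$ lie in $L^{3/2}_tC^k_x$ there for every $k$.

{\it iii}) On a spherical shell, Bogovskii's operator is a linear right inverse of the divergence which maps functions of mean zero in $H_0^k$ boundedly into $H_0^{k+1}$, for every $k$ \cite[Section III.3]{Gal}.
}\end{notation}

\begin{theorem}\label{thmloc}
Let $(u,\pi)$ be a suitable weak solution in $B\times(-1,0)$ which is bounded on compact subsets of this open cylinder. Suppose that $u=g+w$, where
\[
g\in L^q(-1,0;L^p(B)),\qquad 2/q+3/p=1,\quad 3<p<\infty,
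\]
and where, for almost every $t$, the field $w(t)$ has a self-dual extension $a(t)$, with $a\in L^2(-1,0;L^1(B\times(0,1)))$. Then every point of $B$ is regular.
\end{theorem}

For a solution of finite energy on $\R^3$ one may take $w=u^-$ and $a=e^{-s\Lambda}u^-$. The theorem then says that, in every backward cylinder at a first singularity, both $u^+$ and $u^-$ lie outside all the Serrin classes with $3<p<\infty$.

The link between Definition \ref{defsd} and the projection $P^+$ is provided by the next lemma.

\begin{lemma}\label{lemloc}
Let $a$ be a self-dual extension of $w$. Let $\chi\in C_c^\infty(B)$ equal $1$ near the closure of a ball $B'$. Then
\[
\|P^+(\chi w)\|_{L^\infty(B')}\le C\|a\|_{L^1},
\]
where $C$ depends only on $\chi$ and $B'$.
\end{lemma}

\begin{proof}
The kernel of $\Delta_je^{-s\Lambda}P^+$ is bounded by $C2^{3j}(1+2^j|x|+2^js)^{-4}$, as one sees by integrating by parts in $\xi$. Summing over $j$, we find that the kernel $K_s$ of $e^{-s\Lambda}P^+$ satisfies
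\begin{equation}
|K_s(x)|\le C(|x|+s)^{-3},\qquad s\ge0,\quad (x,s)\ne(0,0). \label{l2}
\end{equation}
Let $\varphi\in C_c^\infty(B';\R^3)$ and put $\Psi=e^{-s\Lambda}P^+\varphi$. By \eqref{asd}, $\p_s\Psi+\curl\Psi=0$. Choose $\zeta\in C_c^\infty([0,1))$ equal to $1$ near $0$, and put $\Phi=\zeta(s)\chi(x)\Psi$ in \eqref{l1}. This gives
\[
\int P^+(\chi w)\cdot\varphi\,dx=-\int_0^1\!\!\int_Ba\cdot\big(\zeta'\chi\Psi+\zeta\,\n\chi\times\Psi\big)\,dx\,ds.
\]
The integrand on the right is supported at a positive distance from $B'\times\{0\}$. On its support \eqref{l2} gives $|\Psi|\le C\|\varphi\|_1$, and the lemma follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmloc}]
We cut the solution off in a shell of regular points, as in \cite{NP1}. Fix $x_0\in B$ and write $B_r=B(x_0,r)$. By {\it i}) there are radii $0<r_1<r_2<r_3<r_4$ such that $\overline{B_{r_4}}\subset B$ and the closed shell $\overline{B_{r_4}}\setminus B_{r_1}$ consists of regular points. By compactness, and because $u$ is locally bounded for $t<0$, the field $u$ is bounded on a neighborhood of this shell for $-3/4<t<0$. Thus the conclusions of {\it ii}) hold on the shell for $-1/2\le t<0$. They hold on all of $\overline{B_{r_4}}$ for $t$ in compact subsets of $[-1/2,0)$.

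Choose $\chi\in C_c^\infty(B_{r_4})$ equal to $1$ near $\overline{B_{r_3}}$. The function $\n\chi\cdot u=\dv(\chi u)$ has mean zero and compact support in $B_{r_4}\setminus\overline{B_{r_3}}$. Let $b$ be its image under Bogovskii's operator for this shell, extended by zero. For every $k$, $b$ is bounded in $H^k$ and $\p_tb\in L^{3/2}H^k$ on $[-1/2,0)$. The field
\[
v=\chi u-b
\]
is divergence free on $\R^3$ and equals $u$ on $B_{r_3}$. The force
\[
F=\p_tv-\Delta v+(v\cdot\n)v+\n(\chi\pi)
\]
vanishes outside $\overline{B_{r_4}}\setminus B_{r_3}$, and so lies in $L^{3/2}(-1/2,0;H^k)$ for every $k$. Hence Lemma \ref{lembal} applies to $v$ on $[-1/2,0)$.

We next estimate $v^+=P^+v$. Since $v=\chi g+\chi w-b$, Lemma \ref{lemloc} and the bound on $b$ in $H^2$ give
\[
|v^+-P^+(\chi g)|\le C(1+\|a(t)\|_{L^1})\qquad\text{on }B_{r_2}.
\]
For the complement of $B_{r_2}$ choose $\chi_1\in C_c^\infty(B_{r_2})$ equal to $1$ on $B_{r_1}$. The field $(1-\chi_1)v$ is bounded in $H^2$ uniformly in time, so its image under $P^+$ is bounded. The field $\chi_1v$ is bounded in $L^1$ uniformly in time, so by \eqref{l2} its image under $P^+$ is bounded outside $B_{r_2}$. Altogether,
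\[
v^+=f_1+f_2,\qquad f_1=1_{B_{r_2}}P^+(\chi g),\qquad f_2\in L^2(-1/2,0;L^\infty).
\]
Since $P^+$ is bounded on $L^p$, we have $f_1\in L^qL^p$.

Now let $X$ and $D$ refer to $v$. Apply Theorem \ref{thmflux} with $\e_1=(p,p,q)$ and $\e_2=(\infty,\infty,2)$. By \eqref{h3} and Young's inequality,
\[
X'+D\le C\big(\|f_1\|_p^q+\|f_2\|_\infty^2\big)X+2\|\Lambda^{1/2}F\|_2X^{1/2}.
\]
The coefficients are integrable on $(-1/2,0)$. So $X$ is bounded and $D$ is integrable, and Lemma \ref{lembal} shows that $v$ is bounded in $H^2$, and hence in $L^\infty$. Since $v=u$ on $B_{r_3}$, the point $x_0$ is regular.
\end{proof}

\section{Open questions}\label{secoq}

1. Does $u^+\in L^\infty(0,T;L^3)$ imply regularity without smallness? For the whole field this is the theorem of Escauriaza, Seregin and \v Sver\'ak \cite{ESS}. Their proof applies backward uniqueness to a rescaled limit which vanishes at the final time. A bound on $u^+$ would at best show that the final value of such a limit has negative helicity.

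2. Does Theorem \ref{thmscalar} hold for $p=2$ and $q>2$, and in particular for $\w_3^+\in L^4(0,T;L^2)$? Our proof loses a factor $(\log X)^{q/2}$, which is too large when $q>2$. For $p>2$ the loss near the $\xi_3$ axis is a power. We do not know whether the Serrin condition on $u_3^+$ alone is sufficient.

3. Theorem \ref{thmone} covers $u^+\in L^q\dot B^{\sigma}_{\infty,\infty}$, $\sigma=2/q-1$, for $-1/2<\sigma\le1$. The lower limit comes from the sum $S_1$ in Lemma \ref{lemsum}. Can it be lowered to $-1$?

4. Theorem \ref{thmloc} is an interior statement. At a no-slip wall the balance of helicity has boundary terms, and we do not know whether one helicity controls regularity up to the wall.

\section{Bibliography}

\begingroup
\renewcommand{\section}[2]{}
\endgroup

\end{document}
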